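\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\X}{\mathcal{X}}
\def\P{\mathbb{P}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Horton's law for stationary processes]{Universality of Horton's law for stationary processes: \\ the sharp mixing threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The sublevel sets of a time series merge along a binary tree. Horton's law states that the number of branches of order $k$ in this tree decays geometrically in $k$. We prove the law, with an exponentially small error, for every stationary sequence without ties whose strong mixing coefficients are $O(n^{-a})$ for some $a>\log_2R-1\approx0.606$. The exponent is always the white noise constant $R\approx3.04$, the side-branching ratios have universal limits, and the order of the whole tree is $\log_Rn$ up to a tight error. Nothing is assumed about the marginal tails or the clustering of extremes. The threshold is sharp: for every smaller $a$ we construct a sequence for which the exponent is not $R$. We also show that no strongly mixing sequence has an exponent larger than $R$.
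\end{abstract}

\maketitle

\section{Introduction}

As the level rises, the components of the sublevel sets of a time series are born and merge, and their history forms a binary tree. The $0$-dimensional persistence diagram records when these events happen, but not how the components are attached to one another. The standard description of the attachment pattern is the Horton--Strahler order \citep{horton,strahler}, which is used for river networks, expression trees and time series alike \citep{kz2020}. \emph{Horton's law} asserts that the density $N_k$ of branches of order $k$ decays geometrically. For a time series this has an elementary meaning. Keep only the local maxima, and repeat. Then $N_k$ is the proportion of observations that survive $k-1$ rounds.

The rigorous theory rests on independence. Critical binary Galton--Watson trees have exponent $4$ \citep{burd}, and the order of a large Galton--Watson tree is well understood \citep{flajolet,khanfir}. \citet{zk2012} found the exponent $4$ for symmetric random walks. The closest work to ours is that of \citet{kz2017} on white noise, whose tree is that of Kingman's coalescent and of a random binary search tree. They proved that $N_k^{-1/k}$ tends to a limit $R\in[2,4]$, estimated it numerically as $3.043827$, and predicted that $N_kR^k$ converges. For the same tree, \citet{kruszewski} bounded the total order by $(1+o(1))\log_3n$.

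Observed series are seldom independent. Does Horton's law survive dependence, and does its exponent depend on the model? We know of no published result on this for a general class of stationary sequences. There are two obstacles. The order of a long stretch involves all scales, and a single added observation can raise it. Moreover, large values of a dependent sequence arrive in clusters, and these sit exactly where the branches of high order meet.

In this article we answer both questions for polynomially mixing sequences, except at one critical rate. If $\alpha(n)=O(n^{-a})$ with $2^{1+a}>R$, then $N_k\sim cR^{-k}$, and the dependence affects only the constant $c$. If $2^{1+a}<R$, this can fail. For independent data the first statement reduces to the prediction of Kovchegov and Zaliapin, but our main concern is dependence and its exact limit.

Our starting point comes from \citet{thomas}. He proved limit theorems for persistence diagrams of stationary sequences by writing persistent Betti numbers as sums of indicators of \emph{runs} flanked by exceedances, and then truncating the runs. We classify the same runs by their order instead of their minimum. This gives an exact evolution equation in the level, valid for any ergodic sequence. Under independence it closes, and becomes the system of differential equations of \citet{kz2017}. Under dependence we show that it closes approximately at high levels, because the order of a run forgets what is attached to its ends. A uniform stability theorem for the system then removes the influence of the low levels.

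Section~\ref{s:back} sets up the trees and the run representation. Section~\ref{s:front} proves the stability theorem (Theorem~\ref{t:front}). Section~\ref{s:main} states the universal Horton law (Theorem~\ref{t:main}) and proves that its threshold is sharp (Theorem~\ref{t:sharp}). Section~\ref{s:disc} lists what remains open. The proofs of the lemmas and of Theorem~\ref{t:main} are in Section~\ref{s:proofs}.

\section{Background}\label{s:back}

We write $x\wedge y$ and $x\vee y$ for the minimum and maximum. Intervals of sites, such as $[i,j]$ and $(i,j]$, are sets of integers. The positive constants $c$ and $C$ may change from line to line.

\subsection{Trees and orders}

A \emph{word} is a finite sequence of distinct real numbers, and a \emph{factor} is a contiguous part of a word. The tree of the empty word is a single leaf. Any other word can be written as $w=w'mw''$, where $m$ is its largest letter. Its tree has root $m$, with the trees of $w'$ and $w''$ as subtrees. The \emph{order} is defined by $S(\emptyset)=1$ and
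\[
S(w)=S(w')\vee S(w'')+\ind{S(w')=S(w'')}.
\]
Each vertex receives the order of its subtree, and a \emph{branch} is a maximal connected set of vertices of equal order. Deleting the leaves and suppressing the vertices left with one child gives the merge tree of the sublevel sets, and lowers each order by one \citep{kz2020}. Our results therefore apply to the merge tree after a shift of index.

For an interval $I$ of positions in a given sequence, $S(I)$ is the order of the corresponding word. For $k\ge2$, a \emph{$k$-interval} is an interval that is minimal among those of order at least $k$.

\begin{lemma}\label{l:words}
\leavevmode
\begin{enumerate}
\item[(a)] The order of a factor of $w$ is at most $S(w)$. Also, $S(w)\ge k+1$ if and only if $w$ has a factor $v'mv''$ with largest letter $m$ and $S(v')\wedge S(v'')\ge k$.
\item[(b)] A word of order $k$ has at least $2^{k-1}-1$ letters, and $S(vw)\le S(v)\vee S(w)+1$.
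\item[(c)] If $k$-intervals start at $i<i'$, then $S([i,i'-1])\ge k-1$. If a $(k+1)$-interval starts at $i$, then so does a $k$-interval.
\end{enumerate}
\end{lemma}

Reversing a word does not change its order, so (c) has a mirror image for right endpoints.

\subsection{Probability and runs}

Throughout, $\X=(X_i)_{i\in\Z}$ is strictly stationary and has \emph{no ties}, meaning that $\P(X_0=X_i)=0$ for $i\neq0$. The marginal law is then continuous, since an atom would recur. Only ranks matter, so we take it to be uniform on $(0,1)$. The strong mixing coefficients are
\[
\alpha(n):=\sup\big\{|\P(A\cap B)-\P(A)\P(B)|:\ A\in\sigma(X_i,\,i\le0),\ B\in\sigma(X_i,\,i\ge n)\big\}.
\]
They are invariant under time reversal, and $\alpha(n)\to0$ implies ergodicity \citep{bradley}. The \emph{density} of a set of sites defined in a shift-invariant way is the probability that it contains $0$. If one such set injects into another by a shift-invariant rule, its density is at most that of the other.

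Write $S_n:=S([1,n])$. An \emph{exceedance} of $u$ is a site with $X_i>u$. The \emph{right run} of a site $i$ is the longest interval $(i,j]$ on which the sequence stays below $X_i$, and $O_i^+$ is its order. Let $L_k(i)$ be the least $n\ge0$ with $S((i,i+n])\ge k$. Let $M_k^+(i)$ be the maximum of $\X$ on $(i,i+L_k(i)]$, taken to be $0$ for $k\le1$ and $\infty$ if $L_k(i)=\infty$. Then $O_i^+\ge k$ if and only if $M_k^+(i)<X_i$. Define $O_i^-$ and $M_k^-(i)$ in the same way on the left, and put
\[
N_k:=\P(O_0^-\wedge O_0^+\ge k),\qquad N_{i,j}:=\P\big(\{O_0^-,O_0^+\}=\{i,j\}\big).
\]
For $k\ge2$, the components of $\{i:X_i\le u\}$ of order at least $k$ have density
\[
g_k(u):=\P\big(X_0>u,\ M_k^+(0)\le u\big)=\P\big(X_0>u,\ M_k^-(0)\le u\big).
\]
This is our counterpart of the limiting persistent Betti number in \citet{thomas}.

\begin{proposition}\label{p:runs}
Let $\X$ be ergodic. Almost surely, the tree of $X_1,\dots,X_n$ has $nN_k+o(n)$ branches of order $k$, and $nN_{i,j}+o(n)$ branches of order $i$ that join a branch of order $j>i$. For $k\ge2$ and $0\le u<v<1$,
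\begin{equation}\label{e:evol}
g_k(v)-g_k(u)=\P(u<X_0\le v,\ O_0^-=O_0^+=k-1)-\P(u<X_0\le v,\ O_0^-\wedge O_0^+\ge k).
\end{equation}
\end{proposition}

\section{The travelling front}\label{s:front}

This section identifies the constant $R$ and supplies the stability that the dependent case requires. Consider the differential equation in $\ell^\infty(\Z)$ given by
\begin{equation}\label{e:ode}
G_k'=f(G_{k-1},G_k),\qquad f(x,y):=y(1-y)+(x-y)^2=(1-2x)y+x^2 .
\end{equation}
Up to a change of variables, this is the Smoluchowski--Horton system of \citet{kz2017}. For $A\ge1$, let $\K_A$ be the set of nonincreasing sequences $G\in[0,1]^\Z$ such that $G_{k+1}\le AG_k^2$ for all $k$ and
\[
\kappa(G):=\min\{k:G_k\le1/(4A)\}
\]
is a finite integer. Such a sequence satisfies $AG_{\kappa+j}\le4^{-2^j}$ for $j\ge0$.

\begin{lemma}\label{l:basic}
A solution that starts in $\K_A$ exists for all $t\ge0$ and stays in $\K_A$. It satisfies $G_k(1-G_k)\le G_k'\le1-G_k$ and $\kappa(G(t+\frac1{4A}))\le\kappa(G(t))+1$. For $t\ge1$ it satisfies $G_{k+1}(t)\ge G_k(t)^3/32$.
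\end{lemma}

Along such a solution, the linearized equation is
\begin{equation}\label{e:lin}
D_k'=(\Lambda D)_k:=(1-2G_{k-1})D_k+2(G_{k-1}-G_k)D_{k-1}.
\end{equation}
The velocity $V:=G'$ solves it. The next lemma says that every perturbation is eventually a shift in time.

\begin{lemma}\label{l:lin}
There are $C,\beta>0$, depending only on $A$, with the following property. If $D$ solves \eqref{e:lin} and $|D_k(0)|\le G_{k-1}(0)$ for all $k$, then $\sup_k|D_k(t)-mV_k(t)|\le Ce^{-\beta t}$ for all $t\ge0$. Here $m\in[-C,C]$ is a measurable function of the initial data.
\end{lemma}

\begin{theorem}\label{t:front}
There are $\tau>0$ and an increasing bijection $\varphi:\R\to(0,1)$ with the following property. For each $A\ge1$ there are $C,\beta>0$ such that every solution starting in $\K_A$ satisfies, for some $\theta\in\R$,
\[
\sup_k|G_k(t)-\varphi(t-k\tau+\theta)|\le Ce^{-\beta t},\qquad t\ge0 .
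\]
Moreover $\varphi'(s)=f(\varphi(s+\tau),\varphi(s))$ and $\varphi(s-\tau)\le\varphi(s)^2$, and $R:=e^\tau$ lies in $(2,4)$.
\end{theorem}

\begin{proof}
Let $H$ be the solution with $H_k(0)=\ind{k\le0}$. Take $G\in\K_A$ with $G_0>1/(4A)\ge G_2$, which can be arranged by shifting the index. We join it to $H(0)$ by the $C^1$ path
\[
G_k^r:=1-r(1-G_k)\quad(k\le0),\qquad G_k^r:=r^{2^{k-1}}G_k\quad(k\ge1),\qquad 0\le r\le1 .
\]
This path lies in $\K_{4A}$. For $k\le1$ we have $|\partial_rG_k^r|\le1\le4AG^r_{k-1}$. For $k\ge2$ we have $\partial_rG_k^r\le2^{k-1}AG_{k-1}G^r_{k-1}\le CG^r_{k-1}$.

Let $G^r(t)$ be the solution started from $G^r$. Lemma~\ref{l:lin} gives $\partial_rG^r(t)=m(r)\,\partial_tG^r(t)+O(e^{-\beta t})$ with $m$ bounded. Put $\Theta(r):=\int_0^rm$. For $t\ge C$, the Lipschitz map $r\mapsto G_k^r(t-\Theta(r))$ has derivative $O(e^{-\beta t})$ almost everywhere. Hence
\begin{equation}\label{e:GH}
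\sup_k|G_k(t-\Theta(1))-H_k(t)|\le Ce^{-\beta t},\qquad|\Theta(1)|\le C .
\end{equation}

Taking $G_k=\ind{k\le1}$ gives a number $\tau$ with $H_{k-1}(t-\tau)=H_k(t)+O(e^{-\beta t})$. For $t\ge1$ and $k=\kappa(H(t))$, Lemma~\ref{l:basic} with $A=1$ gives $c\le H_k(t)\le1/4$ and $H_{k-1}(t)\ge2H_k(t)$. Since $H$ increases in time, this forces $\tau>0$. Summing a geometric series, we find that $\varphi(s):=\lim_kH_k(s+k\tau)$ exists and that $H_k(t)=\varphi(t-k\tau)+O(e^{-\beta t})$. With \eqref{e:GH}, this proves the main estimate.

The equation for $\varphi$ and the bounds of Lemma~\ref{l:basic} pass to the limit, and $\varphi$ takes a value in $(0,1)$. The bounds $\varphi(1-\varphi)\le\varphi'\le1-\varphi$ and $\varphi(s)^3/32\le\varphi(s-\tau)\le\varphi(s)^2$ then show that $\varphi$ increases strictly from $0$ to $1$. They also show that $\varphi$ decays faster than any exponential at $-\infty$.

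Finally, let $Q:=\int e^{-s}\varphi(s)^2\,ds$. Integrating $(e^{-s}\varphi)'$ over $\R$ gives
\[
RQ=2\int e^{-s}\varphi(s+\tau)\varphi(s)\,ds .
\]
The right side exceeds $2Q$. By the Cauchy--Schwarz inequality, as in \citet{kz2017}, it is at most $2\sqrt R\,Q$. This inequality is strict because $\varphi(s+\tau)/\varphi(s)$ is not constant. Thus $2<R<4$.
\end{proof}

\begin{example}\label{x:iid}
Let $\X$ be i.i.d., and put $u=1-e^{-t}$ and $G_k(t):=\P(M_k^+(0)\le u)$. By independence, $g_k(u)=e^{-t}G_k(t)$, and \eqref{e:evol} becomes \eqref{e:ode}. Hence $G_k=H_{k-1}$. Also $\P(S_m\ge\ell)\ge G_\ell(t)-u^m$. Taking $t=\ell\tau+C$ with $C$ large, we obtain an absolute constant $C_0$ such that
\begin{equation}\label{e:iid}
\P(S_m\ge\ell)\ge0.9\qquad\text{whenever }\ell\ge1\text{ and }m\ge C_0R^\ell .
\end{equation}
\end{example}

\section{Horton's law under dependence}\label{s:main}

Define the critical mixing rate
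\[
a_c:=\log_2R-1\in(0,1).
\]

\begin{theorem}\label{t:main}
Let $\X$ be stationary without ties, and suppose that $\alpha(n)=O(n^{-a})$ for some $a>a_c$. Then there are $c_\X,\gamma>0$ such that, for all fixed integers $i,j\ge0$,
\[
R^k\,\P(O_0^-\ge k+i,\ O_0^+\ge k+j)=c_\X\int_\R e^{-s}\varphi(s-i\tau)\varphi(s-j\tau)\,ds+O(e^{-\gamma k}).
\]
Furthermore, the sequence $S_n-\log_Rn$ is tight.
\end{theorem}

The proof is in Section~\ref{s:proofs}. The limits $T_j$ in the next corollary are known as Tokunaga coefficients. Put $\psi(s):=\varphi(s)-\varphi(s-\tau)$.

\begin{corollary}\label{c:horton}
Under the conditions of Theorem~\ref{t:main}, $N_k=cR^{-k}(1+O(e^{-\gamma k}))$ for some $c>0$. For each $j\ge1$,
\[
\lim_{k\to\infty}\frac{N_{k,k+j}}{N_{k+j}}=T_j:=\frac{2\int e^{-s}\psi(s+j\tau)\psi(s)\,ds}{\int e^{-s}\varphi(s)^2\,ds}.
\]
The numbers $T_j$ do not depend on $\X$, and $R^jT_j$ has a finite positive limit.
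\end{corollary}

\begin{proof}
The first two claims follow from the theorem by taking differences. The logarithmic derivative of $e^s(1-\varphi(s))$ lies in $[0,1-\varphi(s)]$, and $1-\varphi$ is integrable at $+\infty$. So $e^s(1-\varphi(s))$ increases to some $c_1\in(0,\infty)$. Thus $e^s\psi(s)$ is bounded and tends to $c_1(R-1)$. Dominated convergence gives the last claim.
\end{proof}

Applied to white noise, the corollary identifies $R$ with the exponent of \citet{kz2017}. Their numerical value gives $a_c\approx0.606$. Our proofs do not use these digits.

\begin{example}
The theorem covers all $m$-dependent sequences and geometrically ergodic Markov chains that have no ties. It also covers all sequences without ties that satisfy the condition $\sum_n\rho_\X(n)<\infty$ on maximal correlations used by \citet{thomas}. Indeed, then $\alpha(n)\le\rho_\X(n)=o(1/n)$, and $a_c<1$.
\end{example}

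One half of the law needs no rate at all. The next result is proved after Lemma~\ref{l:speed}.

\begin{proposition}\label{p:extremal}
If $\alpha(n)\to0$, then $\limsup_kN_k^{-1/k}\le R$.
\end{proposition}

The other half does need a rate. A slowly mixing sequence can contain perfect binary trees more often than white noise builds branches of the same order.

\begin{theorem}\label{t:sharp}
For every $a\in(0,a_c)$ there is a stationary sequence without ties such that $\alpha(n)=O(n^{-a})$ and $\limsup_kN_k^{-1/k}\le2^{1+a}<R$.
\end{theorem}

\begin{proof}
Let $(Y_i)_{i\in\Z}$ be i.i.d.\ with $\P(Y_i\ge m)=2^{-(1+a)(m-1)}$ for $m\ge1$. Site $i$ proposes a word of length $2^{Y_i}-1$, to be written on the sites starting from $i$. The word consists of fresh uniform variables, rearranged so that its tree is perfect. Almost surely each site is covered by a finite, positive number of proposals. It takes its value from the longest one, choosing the leftmost in case of equal lengths. The resulting sequence is stationary and has no ties.

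The variables $(X_i)_{i\le0}$ depend only on the proposals of sites $i\le0$. These proposals do not affect $(X_i)_{i\ge n}$ unless one of them reaches $n$, which has probability $O(\sum_{j\ge n}j^{-1-a})$. Hence $\alpha(n)=O(n^{-a})$.

Given $Y_0=k$, the expected number of other proposals with $Y_i\ge k$ that meet the proposal of site $0$ is $O(2^{-ak})$. If there is none, this proposal is written in full, and both runs of its central site have order at least $k$. So $N_k\ge c2^{-(1+a)k}$ for large $k$.
\end{proof}

\section{Discussion}\label{s:disc}

Above the threshold, the branching statistics of high order depend on the process only through the constant $c_\X$. In particular, they cannot distinguish white noise from a weakly dependent alternative, although they do distinguish both from a symmetric random walk.

Three questions remain. We have not decided the case $a=a_c$. For $a<a_c$, we do not know whether $2^{1+a}$ is the smallest possible exponent. Finally, sequences that are not strongly mixing, such as long-memory Gaussian noise, would need a different decoupling argument.

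\section{Proofs}\label{s:proofs}

We first prove the auxiliary results of Sections~\ref{s:back} and~\ref{s:front}, and then turn to Theorem~\ref{t:main}.

\begin{proof}[Proof of Lemma~\ref{l:words}]
(a) The operation $i\vee j+\ind{i=j}$ is nondecreasing in each argument and is at least $i\vee j$. A factor of $w=w'mw''$ either lies in $w'$ or $w''$, or equals $v'mv''$ with $v',v''$ factors of $w',w''$. Induction on the length gives monotonicity, and with it the ``if'' part. For the converse, descend from the root through vertices of order at least $k+1$ until neither child has such an order. Both children then have order $k$.

(b) The first claim follows from (a) by induction. Let $k=S(v)\vee S(w)$. If $S(vw)\ge k+2$, then one side of the factor given by (a) lies within $v$ or within $w$ and has order at least $k+1$. This is impossible.

(c) By (a) and minimality, a $k$-interval has order at least $k-1$ on each side of its maximum. Let $[i,j]$ and $[i',j']$ be $k$-intervals with $i<i'$, so that $j<j'$. Let their maxima be at $r$ and $r'$, and suppose that $i'\le r$. If $r'\le j$, then $r'=r$ and $S([i',j])\ge k$. If $r'>j$, then $S([r+1,j'])\ge k$. Both cases contradict minimality. So $i'>r$, which proves the first claim. In a $(k+1)$-interval, the part to the left of the maximum contains a $k$-interval. By minimality, the two intervals start at the same site.
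\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:runs}]
The two subtrees below vertex $i$ are the trees of its two runs, unless a run leaves $[1,n]$. For any $m$, the number of such exceptional sites is at most $2m$ plus the number of sites in $[1,n]$ with a run longer than $m$. Runs are almost surely finite, so the ergodic theorem shows, on letting $m\to\infty$, that this number is $o(n)$.

A branch of order $i$ joins one of order $j>i$ exactly at a vertex whose children have orders $i$ and $j$. If $S_n\ge k$, the vertices of order at least $k$ form a tree with one leaf for each branch of order $k$. So the number of these branches is one more than the number of vertices with two children of order at least $k$. The ergodic theorem gives both counts.

Now raise the level from $u$ to $v$ in $[1,n]$. On passing $X_i$, the two runs of $i$ merge. The number of components of order at least $k$ rises by one if both runs have order $k-1$. It falls by one if both have order at least $k$, and otherwise it is unchanged. Summing over $i$ and dividing by $n$ gives \eqref{e:evol}.
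\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:basic}]
Put $p_k:=G_k-G_{k+1}$ and $d_k:=AG_k^2-G_{k+1}$. On the interval of existence,
\[
G_k'=(1-2G_{k-1})G_k+G_{k-1}^2,\qquad p_k'=(1-2G_k)p_k+p_{k-1}^2 ,
\]
so $G_k$ and $p_k$ stay nonnegative. The limit of $G_k$ as $k\to-\infty$ solves the logistic equation, so it stays at most $1$. Hence the solution is global, and the bounds on $G_k'$ follow from the first form of $f$. They give $d_k'\ge(1-2G_k)d_k$, so $d_k$ stays nonnegative.

If $G_k(t)\le1/(4A)$, then at time $t+1/(4A)$ we have $G_k\le1/(2A)$, and so $G_{k+1}\le1/(4A)$. This is the claim about $\kappa$. Finally, let $x=G_k(t)$ with $t\ge1$. If $G_{k+1}(t)<x/4$, then $p_k\ge x/4$ on $[t-x/2,t]$. Since $G_{k+1}'\ge p_k^2$, we get $G_{k+1}(t)\ge x^3/32$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:lin}]
We follow the drift and minorization scheme of Harris's theorem \citep{hairer}. It is a linear counterpart of the squeezing arguments for fronts in \citet{fife} and \citet{chen}. The propagator $U(t,s)$ of \eqref{e:lin} preserves positivity, since the off-diagonal coefficients are nonnegative. Put $w_k:=G_{k-1}$.

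\emph{Drift.} With $(x,y,z)=(G_{k-2},G_{k-1},G_k)$, we compute
\[
E_k:=w_k'-(\Lambda w)_k=x^2-4xy+2y^2+2xz=2(x-y)^2+x(2z-x).
\]
Always $E_k\ge-2y^2\ge-2w_k$, so $U(1,0)w(0)\le e^2w(1)$. Now let $t\ge1$. If $x\le1/(8A)$, then $E_k\ge x^2(1-4Ax)\ge y/(2A)$. If $z\ge3/4$, then $E_k\ge y/2$. In the remaining case $c\le z\le3/4$ by Lemma~\ref{l:basic}, so $V_k\ge c/4$. Thus $E_k\ge\beta_0(w_k-KV_k)$, where $\beta_0=1/(2A)$ and $K=K(A)$. It follows that $e^{-\beta_0(t-s)}w+K(1-e^{-\beta_0(t-s)})V$ is a supersolution, and so
\begin{equation}\label{e:drift}
U(t,s)w(s)\le e^{-\beta_0(t-s)}w(t)+KV(t),\qquad1\le s\le t .
\end{equation}

\emph{Minorization.} Let $\epsilon:=1/(16K)$. Fix $t_0\ge1$ with $e^{-\beta_0t_0}\le1/4$ and $16A^2e^{-t_0}\le\epsilon$. Let $s\ge1$ and $\kappa=\kappa(G(s))$, and let $\mathbf 1_\kappa$ be the unit vector at $\kappa$. We claim that, for some $\zeta=\zeta(A)\in(0,1)$,
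\begin{equation}\label{e:minor}
U(s+t_0,s)\big(V_\kappa(s)\mathbf 1_\kappa\big)\ge\zeta\,(V-\epsilon w)(s+t_0).
\end{equation}
For $k<\kappa$, logistic growth gives $V_k\le1-G_k\le4Ae^{-t_0}\le\epsilon w_k$ at time $s+t_0$. Next, $V_k\le(A+1)w_k^2$ and $\kappa(G(s+t_0))\le\kappa+4At_0+1$. So $V_k\le\epsilon w_k$ at that time for $k>\kappa+J$, where $J=J(A)$. In both ranges the right side of \eqref{e:minor} is nonpositive.

For $\kappa\le k\le\kappa+J$, Lemma~\ref{l:basic} gives $c\le G_k\le1/(2A)$ during $[s,s+1/(4A)]$. Hence $G_k-G_{k+1}\ge c/2$ during that period, and $V_\kappa(s)\ge c/2$. The diagonal coefficients in \eqref{e:lin} are at least $-1$. By variation of constants, the $k$th coordinate on the left of \eqref{e:minor} is at least
\[
\tfrac c2\,e^{-t_0}\big(\tfrac c{4A}\big)^{k-\kappa}\big/(k-\kappa)!\,.
\]
Since $V\le1$, the claim follows.

\emph{Contraction.} Suppose that $|D-mV|\le hV+dw$ at time $s\ge1$. Replacing $(D,m)$ by $(-D,-m)$ if necessary, assume that $D_\kappa\ge mV_\kappa$. Then $D-mV\ge-hV-dw+hV_\kappa\mathbf 1_\kappa$. By \eqref{e:drift} and \eqref{e:minor}, at time $s+t_0$ we have $|D-m'V|\le h'V+d'w$, where
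\[
m'=m+\zeta h/2,\qquad h'=(1-\zeta/2)h+Kd,\qquad d'=d/4+\zeta\epsilon h .
\]
Therefore $h'+4Kd'\le(1-\zeta/4)(h+4Kd)$. Start at $s=1$ with $m=h=0$ and $d=e^2$, and iterate. The values of $m$ are measurable in the data and converge geometrically. Since $V,w\le1$ and $U$ is bounded over bounded time spans, the lemma follows.
\end{proof}

The proof of Theorem~\ref{t:main} has four steps: a bound on the length scales, a forgetting property, an approximate form of \eqref{e:ode}, and convergence to the front. We repeatedly use the following consequence of the definition of $\alpha$. If $r$ events are determined by intervals separated by gaps of at least $n$ sites, then the probability of their intersection is within $r\alpha(n)$ of the product of their probabilities. For instance,
\begin{equation}\label{e:tail}
\P(S_n\ge k)\ge\tfrac12\quad\Longrightarrow\quad\P(S_{2rn}<k)\le2^{-r}+r\alpha(n).
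\end{equation}
For $k\ge2$ let $n_k:=\min\{n:\P(S_n\ge k)\ge1/2\}$. Note that $n_k\ge2^{k-1}-1$.

\begin{lemma}\label{l:speed}
If $\alpha(n)\to0$, then each $n_k$ is finite, $n_{k+1}/n_k$ is bounded, and $n_k\le R^{k+o(k)}$.
\end{lemma}

\begin{proof}
Fix $\ell\ge2$, and put $m=\lceil C_0R^\ell\rceil$, $B=60m$ and $r=\lceil\log_2(20B)\rceil$. We show that, for all large $n$ and every $k$,
\begin{equation}\label{e:step}
\P(S_n\ge k)\ge\tfrac12\quad\Longrightarrow\quad\P(S_{2rBn}\ge k+\ell-1)\ge\tfrac12 .
\end{equation}
Taking $\ell=2$ then gives the first two claims. Since $2rB\le C\ell R^\ell$, letting $\ell\to\infty$ gives the third.

Split $[1,2rBn]$ into $B$ blocks of length $2rn$. By \eqref{e:tail}, all blocks have order at least $k$ with probability at least $0.95-o(1)$. Let $U_1,\dots,U_B$ be the block maxima, transformed by their common distribution function.

The block argument of \citet{leadbetter} shows that these converge in law to independent uniform variables as $n\to\infty$. Indeed, let $\pi$ be the probability that $\lfloor rn/j\rfloor$ consecutive sites contain an exceedance of the $x$-quantile of the block maximum, where $0<x<1$. Then $x\le(1-\pi)^j+o(1)$, so $\pi$ is small when $j$ is large. Removing that many sites from the end of each block thus changes the joint distribution function little. After the removal it factorizes up to $o(1)$.

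Call a block \emph{high} if $U_i>1/2$ and \emph{low} otherwise. In an i.i.d.\ uniform sequence, consider the first $m$ maximal stretches of high entries after the first low entry. Their maxima are i.i.d., so by \eqref{e:iid} they form a word of order at least $\ell$ with probability at least $0.9$. The low entry that closes the last stretch has mean index $2+4m$, so its index is at most $B$ with probability at least $0.9$.

Hence, with probability at least $0.75-o(1)$, our sample has a factor $v_0z_1v_1\cdots z_mv_m$ with three properties. Each $v_i$ has order at least $k$. The maximum of each $z_j$ exceeds all letters of all the $v_i$. The word of these maxima has order at least $\ell$. Splitting at the largest letter and using Lemma~\ref{l:words}(a), induction on $m$ gives
\[
S(v_0z_1\cdots z_mv_m)\ge k-1+S(\max z_1,\dots,\max z_m).
\]
This proves \eqref{e:step}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:extremal}]
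If $S_n\ge k+1$, some site $i\in[1,n]$ has $O_i^-\wedge O_i^+\ge k$. So
\begin{equation}\label{e:union}
\P(S_n\ge k+1)\le nN_k .
\end{equation}
Take $n=n_{k+1}$ and apply Lemma~\ref{l:speed}.
\end{proof}

From now on $\alpha(n)=O(n^{-a})$ with $2^{1+a}>R$. The next lemma holds simultaneously for all prefixes. This is what lets us ignore the structure of clusters of extremes.

\begin{lemma}[Forgetting]\label{l:forget}
Let $\nu<1$. There are $\gamma>0$ and events $F_k\in\sigma(X_i,\,i\ge1)$ with $\P(F_k^c)=O(e^{-\gamma k})$ such that the following holds on $F_k$. For every word $W$ with $S(W)\le\nu k$, every $k'\ge k$ and every $n\ge0$,
\[
S(WX_1\cdots X_n)\ge k'\quad\Longrightarrow\quad S(X_1\cdots X_n)\ge k' .
\]
\end{lemma}

\begin{proof}
Let $J_i$ be the event that an $i$-interval starts at a site $j\ge1$ with $S([1,j-1])\le i-3$. By Lemma~\ref{l:words}(c), this is then the first $i$-interval in $[1,\infty)$. So it ends at $L_i(0)$, and $J_i$ is decided by that time.

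We first show that $\P(J_i)\ge c$ for large $i$. Let $b_i=2^{i-6}$. For each block $(sb_i,(s+1)b_i]\subset[1,n_{i-3}]$, consider the event that $S([1,(s-1)b_i])\le i-4$ and an $i$-interval starts in the block. The first condition has probability at least $1/2$. The second has probability at least $1/(2\lceil n_i/b_i\rceil)\ge b_i/(4n_i)$. By Lemma~\ref{l:words}(b), each of these events implies $J_i$. They are disjoint, since each locates the first $i$-interval. Thus
\[
\P(J_i)\ge\frac{n_{i-3}}{16n_i}-\frac{n_i}{b_i}\alpha(b_i).
\]
By Lemma~\ref{l:speed}, the first term is bounded below and the second tends to $0$.

Increase $\nu$ so that $2^{\nu(1+a)}>R$, and let $b=2^{\lfloor\nu k\rfloor-3}$. Words with at most $2b$ letters have order at most $\nu k$. We run one trial for each $r\ge1$ with $i_r:=\lceil\nu k\rceil+5r\le k$. Put $\sigma_1=0$. Trial $r$ reads the sequence after $\sigma_r$ until the order $i_r$ is reached. It \emph{succeeds} if $J_{i_r}$ occurs for the sequence shifted by $\sigma_r$. Then $\sigma_{r+1}$ is the first multiple of $b$ that is at least $b$ beyond the last site read. Let $F_k$ be the event that some trial succeeds.

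By Lemma~\ref{l:words}(b), the word read in trial $r$ has order exactly $i_r$, and by induction
\[
S(WX_1\cdots X_{\sigma_r})\le i_r-3 .
\]
Suppose that trial $r$ succeeds with an interval starting at $j$. Then $S(WX_1\cdots X_{j-1})\le i_r-2$. By Lemma~\ref{l:words}(c), no $i_r$-interval of $WX_1X_2\cdots$ starts in $W$. By the same lemma, no $k'$-interval with $k'\ge i_r$ starts there either. This gives the required implication.

Call a trial \emph{slow} if it reads more than $n^*:=2kn_k$ sites. From a deterministic start, this has probability at most $2^{-k}+k\alpha(n_k)$ by \eqref{e:tail}. Consider the event that the first $r-1$ trials fail, none of them is slow, and $\sigma_r=sb$. It is determined by the sites up to $(s-1)b$, and it is empty unless $s\le2kn^*/b$. Summing over $s$, we may treat trial $r$ as independent of such a history at an additive cost
\[
\epsilon_k:=(2kn^*/b+1)\alpha(b)\le R^{k+o(k)}2^{-\nu(1+a)k}.
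\]
There are at least $(1-\nu)k/5-2$ trials, so
\[
\P(F_k^c)\le(1-c)^{(1-\nu)k/5-2}+k\big(2^{-k}+k\alpha(n_k)+2\epsilon_k\big).
\]
Each term is exponentially small.
\end{proof}

We next choose a block length that is long enough for mixing, but too short to carry a high order. This is possible precisely because $2^{1+a}>R$. Fix $\lambda$, $\mu$ and $\delta_0\in(0,1)$ with
\[
\frac1{1+a}<\lambda<\mu\log2,\qquad\mu\tau<1,\qquad1+\delta_0<\lambda(1+a),\qquad\lambda(1+\delta_0)<1 .
\]
For large $T$, put $b:=4\lceil e^{\lambda T}\rceil$ and $k_0:=\lfloor\mu T\rfloor$. There is a fixed $\nu<1$ such that words with at most $3b$ letters have order at most $\nu k_0$. We work with $t$ in the \emph{window} $[T,(1+\delta_0)T]$, and write $\eta:=e^{-\gamma_1T}$ for a sufficiently small fixed $\gamma_1>0$. Throughout the window,
\begin{equation}\label{e:scales}
be^{\lambda\delta_0T}e^{-t}=O(\eta),\qquad T\alpha(b/4)=O(\eta be^{-t}).
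\end{equation}

Call $i$ a \emph{summit} if $X_i$ is the largest value on $[i-b,i+b]$. Summits are more than $b$ apart. Every site with $O_i^-\wedge O_i^+\ge k_0-1$ is a summit. Let $\rho(u)$ be the density of summits that exceed $u$, and let $q(u)$ be the probability that $[1,b]$ contains an exceedance of $u$. Both functions are continuous and nonincreasing, and $b\rho\le q$.

If $[1,b]$ contains an exceedance while $(-2b,-b]$ and $(2b,3b]$ do not, then the maximum over $(-b,2b]$ is a summit. Hence $q\le3b\rho+2q^2+2\alpha(b)$, and so $q\le6b\rho+4\alpha(b)$ whenever $q\le1/4$. In particular $b\rho\ge c$ at a level where $q=1/4$. It follows that the level $u(t):=\inf\{u:\rho(u)\le e^{-t}\}$ satisfies
\begin{equation}\label{e:q}
\rho(u(t))=e^{-t},\qquad be^{-t}\le q(u(t))\le Cbe^{-t}.
\end{equation}
Consequently,
\begin{equation}\label{e:noexc}
\P\big(\text{no exceedance of $u(t)$ in }[1,2rb]\big)\le\exp(-rbe^{-t})+r\alpha(b).
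\end{equation}

We also need to know that exceedances are isolated on the scale $b$. Let $\Xi$ be a set of exceedances of $u(t)$, defined in a shift-invariant way, whose points are more than $b$ apart. For $1\le m\le Ce^{\lambda\delta_0T}$,
\begin{equation}\label{e:isol}
\P\big(0\in\Xi,\ \text{and some exceedance of $u(t)$ is at a distance in }(b/2,mb]\big)=O(\eta e^{-t}).
\end{equation}
Indeed, an interval of length $b/4$ contains at most one such point. If it contains one, then it contains an exceedance, and there is another at a distance between $b/4$ and $(m+1)b$ from the interval. This has probability $O(mq^2+\alpha(b/4))$. Divide by $b/4$ and use \eqref{e:scales} and \eqref{e:q}.

From here on, $G_k(t):=\P(M_k^+(0)\le u(t))$ and $G_k^-(t):=\P(M_k^-(0)\le u(t))$. These depend on $T$. They are nondecreasing in $t$, nonincreasing in $k$, and tend to $0$ as $k\to\infty$.

\begin{lemma}\label{l:closure}
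The following hold uniformly for $k,k'\ge k_0$, for $0<h\le1$, and for $t$ and $t+h$ in the window.
\begin{enumerate}
\item[(i)] $G_{k_0}(t)=1-O(\eta)$.
\item[(ii)] $e^tg_k(u(t))=G_k(t)+O(\eta)=G_k^-(t)+O(\eta)$.
\item[(iii)] $e^t\,\P\big(u(t)<X_0\le u(t+h),\ O_0^-\ge k,\ O_0^+\ge k'\big)=hG_k(t)G_{k'}(t)+O(h^2+\eta)$.
\item[(iv)] $G_{k+1}(t)\le G_k(t)^2+O(\eta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $u=u(t)$.

(i) Let $n^*=2k_0n_{k_0}$. By Lemma~\ref{l:speed} and $\mu\tau<1$, we have $n^*=O(\eta e^T)$. Now
\[
1-G_{k_0}(t)\le\P(S_{n^*}<k_0)+\lceil n^*/b\rceil q(u),
\]
and we apply \eqref{e:tail} and \eqref{e:q}.

For the next two parts, let $F$ be the event $F_{k_0}$ of Lemma~\ref{l:forget} for the sequence $X_{3b+1},X_{3b+2},\dots$. Then $\P(F^c)=O(\eta)$. For $i\in[1,b]$ and $v\ge u$ we have two implications.
\begin{enumerate}
\item[(A)] If $X_{i+1},\dots,X_{i+b}\le v$, there is no exceedance of $u$ in $(i+b,3b]$, and $M_k^+(3b)\le u$, then $M_k^+(i)\le v$.
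\item[(B)] If $M_k^+(i)\le v$, then $X_{i+1},\dots,X_{i+b}\le v$, and either $M_k^+(3b)\le v$ or $F$ fails.
\end{enumerate}
The first is monotonicity of the order. The second is Lemma~\ref{l:forget} with $W=X_{i+1}\cdots X_{3b}$.

(ii) Group the exceedances of $u$ into \emph{clusters}, which are maximal chains with steps of length at most $b$. Let $\Xi$ be the set of last points of clusters, and let $\rho'$ be its density. A cluster of diameter at most $b$ has exactly one summit and one last point. Each point of a larger cluster has an exceedance at a distance in $(b/2,3b/2]$. Applying \eqref{e:isol} to the summits and to $\Xi$ gives $\rho'=e^{-t}(1+O(\eta))$.

The event $E=\{\Xi\cap[1,b]\ne\emptyset\}$ has probability $b\rho'$ and is determined by the sites up to $2b$. Also, $bg_k(u)$ is the probability that some $i\in\Xi\cap[1,b]$ has $M_k^+(i)\le u$. Apply (A) and (B) with $v=u$, then \eqref{e:isol}, and use mixing across $(2b,3b]$. We get
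\[
b\rho'G_k(t)-\alpha(b)-O(b\eta e^{-t})\le bg_k(u)\le b\rho'\big(G_k(t)+\P(F^c)\big)+\alpha(b).
\]
By \eqref{e:scales} this is the first equality. Time reversal gives the second.

(iii) Only summits contribute to \eqref{e:evol}, so $|g_k(u(t+h))-g_k(u)|\le he^{-t}$. By (ii), both $G_k$ and $G_k^-$ change by $O(h+\eta)$ between $t$ and $t+h$.

Now let $E$ be the event that $[1,b]$ contains a summit with value in $(u,u(t+h)]$. It is determined by the sites in $[1-b,2b]$, and $\P(E)=be^{-t}(1-e^{-h})$. The probability in (iii), multiplied by $b$, is the probability that $E$ occurs and its summit $i$ has $O_i^-\ge k$ and $O_i^+\ge k'$. Apply (A), (B) and their mirror images with $v=X_i$. By \eqref{e:isol} and mixing on both sides, this probability is at least
\[
\P(E)G_k^-(t)G_{k'}(t)-2\alpha(b)-O(b\eta e^{-t})
\]
and at most
\[
\P(E)\big(G_k^-(t+h)+O(\eta)\big)\big(G_{k'}(t+h)+O(\eta)\big)+2\alpha(b).
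\]
Divide by $be^{-t}$ and use (ii).

(iv) Let $L=L_k(0)$. A word of order $k+1$ has two disjoint factors of order at least $k$. So $M_{k+1}^+(0)\le u$ implies that $M_k^+(0)\le u$ and $M_k^+(L)\le u$. If $L\in((s-1)b,sb]$, the latter implies that $M_k^+((s+1)b)\le u$ or that $F_{k_0}$ fails for the sequence after $(s+1)b$. The event $\{L\in((s-1)b,sb],\ M_k^+(0)\le u\}$ is determined by the sites up to $sb$. Let $r=\lceil Te^t/b\rceil$. Sum over $s\le2r$, and use \eqref{e:noexc} for the larger values of $s$. This yields
\[
G_{k+1}(t)\le G_k(t)\big(G_k(t)+O(\eta)\big)+3r\alpha(b)+e^{-T},
\]
and $r\alpha(b)=O(\eta)$ by \eqref{e:scales}.
\end{proof}

\begin{proposition}\label{p:wave}
There are $\delta\in(0,\delta_0/4]$, $\gamma_2\in(0,\gamma_1/4]$ and $\theta\in\R$ such that, as $T\to\infty$,
\[
\sup_k|G_k(t)-\varphi(t-k\tau+\theta)|=O(e^{-\gamma_2T})\qquad\text{uniformly for }t\in[(1+\delta)T,(1+3\delta)T].
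\]
\end{proposition}

\begin{proof}
Insert parts (ii) and (iii) of Lemma~\ref{l:closure} into \eqref{e:evol}, using inclusion--exclusion for the event $O_0^-=O_0^+=k-1$. For $k>k_0$ this gives
\[
e^{-h}G_k(t+h)-G_k(t)=h\big[(G_{k-1}(t)-G_k(t))^2-G_k(t)^2\big]+O(h^2+\eta).
\]
Equivalently,
\begin{equation}\label{e:euler}
G_k(t+h)=G_k(t)+hf(G_{k-1}(t),G_k(t))+O(h^2+\eta).
\end{equation}
By (i), this also holds for $k\le k_0$.

By (i) and (iv), there is $C_1$ with $G_{k+1}(T)\le G_k(T)^2+C_1\eta$ for all $k\in\Z$. Hence the sequence
\[
\widehat G_k(0):=G_k(T)\,\ind{G_k(T)^2\ge C_1\eta}
\]
belongs to $\K_2$. Let $\widehat G$ be the solution of \eqref{e:ode} that starts there. On $[0,1]^2$, the function $f$ is $3$-Lipschitz for the maximum norm. So \eqref{e:euler} with $h=\sqrt\eta$ and the discrete Gronwall inequality give
\[
\sup_k|G_k(T+s)-\widehat G_k(s)|\le Ce^{3s}\sqrt\eta,\qquad0\le s\le\tfrac34\delta_0T .
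\]
Times between grid points are covered by monotonicity. Take $\delta=(\delta_0/4)\wedge(\gamma_1/36)$, so that the right side is $O(e^{-\gamma_1T/4})$ for $s\le3\delta T$. Theorem~\ref{t:front}, whose constants are uniform over $\K_2$, now gives the claim with $\gamma_2=(\gamma_1/4)\wedge(\beta\delta)$, but with a phase $\theta_T$ that depends on $T$.

To compare phases, let $T\le T'\le(1+\delta)T$, and mark the objects built from $T'$ with a prime. Take $t=(1+\frac52\delta)T$, so that $t$ and $t+O(\eta)$ lie in the ranges for both $T$ and $T'$. Every summit for $b'$ is a summit for $b$. A summit for $b$ that exceeds $u(t)$ and is not a summit for $b'$ has an exceedance at a distance in $(b,b']$. So \eqref{e:isol} gives
\[
u'(t)\le u(t)\le u'(t+C\eta).
\]
Since $\varphi$ is Lipschitz, it follows that $\varphi(t-k\tau+\theta_T)=\varphi(t-k\tau+\theta_{T'})+O(e^{-\gamma_2T})$ for every $k$. Choose $k$ with $t-k\tau+\theta_T\in[0,\tau]$. As $\varphi'$ is bounded below on compact sets, $\theta_T-\theta_{T'}=O(e^{-\gamma_2T})$. Summing along a geometric sequence of values of $T$ shows that $\theta_T=\theta+O(e^{-\gamma_2T})$ for some $\theta$.
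\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
For large $k$, define $T$ by $k\tau=(1+2\delta)T$, so that $k>k_0$. Let $\delta'=\delta\wedge(\gamma_2/2)$ and $t_\pm=k\tau\pm\delta'T$. We split the event $\{O_0^-\ge k+i,\ O_0^+\ge k+j\}$ according to the value of $X_0$.

\emph{High values.} On this event $0$ is a summit. So the part with $X_0>u(t_+)$ has probability at most $e^{-t_+}=R^{-k}e^{-\delta'T}$.

\emph{Intermediate values.} Sum Lemma~\ref{l:closure}(iii) over steps of order $\sqrt\eta$, and apply Proposition~\ref{p:wave}. The part with $u(t_-)<X_0\le u(t_+)$ has probability
\[
\int_{t_-}^{t_+}e^{-t}\varphi(t-(k+i)\tau+\theta)\,\varphi(t-(k+j)\tau+\theta)\,dt+O(e^{-t_--\gamma_2T}).
\]
The error is $O(R^{-k}e^{-\gamma_2T/2})$. Substitute $s=t-k\tau+\theta$ and extend the integral to $\R$, at a cost of $O(R^{-k}e^{-\delta'T})$. This gives the main term, with $c_\X=e^\theta$.

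\emph{Low values.} Let $u=u(t_-)$, and let $e_m$ be the density of right endpoints of $m$-intervals on which $\X\le u$. To a site $r$ with $X_r\le u$ and $O_r^-\wedge O_r^+\ge k$, assign the $k$-interval that ends at $r+L_k(r)$. If $r<r'$ are two such sites, a run of the lower one lies between them, so $r+L_k(r)<r'$. The assignment is therefore injective, and the remaining part has probability at most $e_k$.

By Lemma~\ref{l:words}(c), an $(m+2)$-interval begins with an $m$-interval, and different $(m+2)$-intervals begin with different ones. It also contains four disjoint intervals of order at least $m$. Hence it contains one that starts at least $2^{m-1}$ sites after the initial $m$-interval ends. Let $b_m=2^{m-3}$. At most one $m$-interval ends in $[1,b_m]$. If that one begins an $(m+2)$-interval on which $\X\le u$, then $M_m^+(2b_m)\le u$. Mixing across $(b_m,2b_m]$ gives $b_me_{m+2}\le b_me_mG_m(t_-)+\alpha(b_m)$, and so
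\[
e_{m+2}\le e_mG_m(t_-)+C2^{-(1+a)m}.
\]
Fix an integer $\ell$. For $m\ge k-2\ell$, Proposition~\ref{p:wave} and the fast decay of $\varphi$ give $G_m(t_-)=O(e^{-\gamma_2T})$. Iterating $\ell$ times, we obtain
\[
e_k=O\big(e^{-\ell\gamma_2T}+2^{-(1+a)k}\big).
\]
For $\ell$ large this is $O(2^{-(1+a)k})$, which is exponentially smaller than $R^{-k}$. The first assertion is proved.

\emph{Tightness.} By \eqref{e:union}, $\P(S_n\ge k+1)\le CnR^{-k}$, which controls the upper tail. For the lower tail, fix $\ell$, and let $k=\lfloor\log_Rn\rfloor-\ell$ and $t=k\tau+\ell\tau/2$, with $T$ as above. If $M_k^+(0)\le u(t)$ and $[1,n]$ contains an exceedance of $u(t)$, then $S_n\ge k$. Proposition~\ref{p:wave} and \eqref{e:noexc} therefore give
\[
\limsup_{n\to\infty}\P\big(S_n<\lfloor\log_Rn\rfloor-\ell\big)\le1-\varphi(\theta+\ell\tau/2)+\exp(-R^{\ell/2}/2).
\]
The right side tends to $0$ as $\ell\to\infty$.
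\end{proof}

\end{document}
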